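\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,booktabs}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prob}[theorem]{Problem}
\newtheorem*{theoremA}{Main Theorem A}
\newtheorem*{theoremB}{Main Theorem B}

\def\CC{\mathbb{C}}\def\FF{\mathbb{F}}\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}\def\ZZ{\mathbb{Z}}
\def\cO{\mathcal{O}}\def\cE{\mathcal{E}}\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}\def\cP{\mathcal{P}}\def\cU{\mathcal{U}}
\def\cV{\mathcal{V}}\def\cQ{\mathcal{Q}}\def\cT{\mathcal{T}}
\def\cK{\mathcal{K}}\def\cC{\mathcal{C}}
\def\Gr{\mathrm{Gr}}\def\Pf{\mathrm{Pf}}\def\fm{\mathfrak{m}}

\title{Even nodal surfaces of K3 type and polar conic bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

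\begin{document}

\begin{abstract}
We give short proofs of the two main theorems of Bernardara, Fatighenti, Kapustka, Kapustka, Manivel, Mongardi and Tanturri on even nodal surfaces of K3 type. The conic bundles that they compare are linked by polarity in bundles of smooth four-dimensional quadrics. The double covers of the discriminants are simply connected, which allows us to lift them to hyperK\"ahler manifolds.
\end{abstract}

\maketitle

\section{Introduction}

A Kummer quartic is the quotient of a smooth surface by an involution with isolated fixed points. Conic bundles over threefolds produce many more nodal surfaces of this kind. The lines in the fibres of a sufficiently general conic bundle $X\to B$ form a smooth surface $F$, and exchanging the two lines of a fibre presents the discriminant $\Delta$ as a quotient of $F$. When $X$ is the blow-up of a cubic fourfold $X_3$ along a line, the anti-invariant part $H^2(F)^-$ of $H^2(F,\ZZ)$ carries the K3 Hodge structure of the cubic \cite{Sh,Hu}.

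Bernardara, Fatighenti, Kapustka, Kapustka, Manivel, Mongardi and Tanturri \cite{BFK} studied this picture for the six families of Fano fourfolds of Table \ref{families}, where $X_{10}$ is a Gushel--Mukai (GM) fourfold and $\QQ^3$ a smooth quadric threefold. Our aim is to simplify the proofs of their two main theorems.

\begin{table}[h!bt]
\caption{The six families of conic bundles, with the labels of \cite{bfmt}.}
\label{families}
\begin{tabular}{clll}\toprule
$B$ & $\Delta$ & $X$ & $X'$\\ \midrule
$\PP^3$ & $16$-nodal quintic & C-4: $X_3$ blown up in a line & R-62\\
$\PP^3$ & $40$-nodal sextic & GM-20: $X_{10}$ blown up in a $dP_4$ & K3-31\\
$\QQ^3$ & $20$-nodal quartic & GM-21: $X_{10}$ blown up in a $\sigma$-quadric & K3-35\\
\bottomrule
\end{tabular}
\end{table}

\begin{theoremA}
Let $X\to B$ be a general conic bundle of type GM-20 or GM-21. Its discriminant double cover $F\to\Delta$ is the restriction of $M\to M/\iota_M$, where $M\supset F$ is a hyperK\"ahler manifold and $\iota_M$ a non-symplectic involution.
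\begin{itemize}
\item For GM-20, $M$ is the double EPW sextic of $X_{10}$, and $F$ is a double linear section of $M$.
\item For GM-21, $M$ is the double EPW cube of $X_{10}$, and $F$ is the two-dimensional part of its section by a special $\Gr(2,4)\subset\Gr(3,6)$. It is the reduced section of $M$ by a hyperplane section $\QQ^3\subset\Gr(2,4)$.
\end{itemize}
The surface $F$ is smooth, simply connected, minimal and of general type, with the invariants of Table \ref{invariants}.
\end{theoremA}

Two points differ from \cite{BFK}. First, the section by the whole of $\Gr(2,4)$ also contains some curves, which we identify; the proof in \cite{BFK} likewise works with $\QQ^3$. Second, we obtain simple connectedness in the topological sense, which is an open problem of \cite{BFK} for GM-21. The algebraic version is deduced there from the inequality $3K_F^2<8(\chi(\cO_F)-2)$, but neither surface satisfies it, so another argument is needed in any case.

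The second theorem concerns the last column of Table \ref{families}. As in \cite{bfmt}, the members of these families are zero loci of general sections of vector bundles.

\begin{theoremB}
Let $X'\to B$ be of type R-62, K3-31 or K3-35. There is a smooth conic bundle $X\to B$, of the type in the same row of Table \ref{families}, with an isomorphic discriminant double cover $F\to\Delta$. The primitive parts of $H^4(X,\ZZ)$ and $H^4(X',\ZZ)$, which contain their K3 Hodge structures, both embed in $H^2(F)^-$, the intersection form being multiplied by $-2$. The fourfold $X$ is a blow-up of
\begin{description}
\item[(C-4 / R-62)] a smooth cubic fourfold containing a plane;
\item[(GM-20 / K3-31)] a period partner of a smooth GM fourfold containing a $\sigma$-plane;
\item[(GM-21 / K3-35)] a smooth GM fourfold containing a $\tau$-quadric.
\end{description}
The general fourfold of each kind occurs. Moreover, $X$ and $X'$ are birational over $B$.
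\end{theoremB}

For K3-31, the last assertion answers a question of \cite{BFK}, where the opposite answer was expected. The supplementary theorems of \cite{BFK} on hyperbolic equivalence are neither used nor reproved here.

The proofs in \cite{BFK} go case by case. They use hyperbolic extensions and reductions, the Hilbert square of a K3 surface, the variety of lines on $X_{10}$, a spectral sequence on a blow-up of $X$, and computer calculations. We replace these tools by four arguments, each common to all the relevant cases.
\begin{enumerate}
\item Polar planes in a bundle of smooth quadric fourfolds cut out conic bundles with the same surface of lines. This gives all the pairs of Theorem B.
\item The Hodge-theoretic statement follows from the divisor of the polar form $q(x,y)$ on $X\times_BX$.
\item The Lefschetz hyperplane theorem shows that $F$ is simply connected.
\item Consequently $F\to\Delta$ lifts to $M$, and there is no need to compare the constructions of the two double covers.
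\end{enumerate}

Several ingredients have antecedents. Fibrewise, (1) is the classical passage from a regulus to the opposite regulus. The correspondence in (2) is the one of \cite{Be,Sh,Hu,BFK}, and relative decompositions of the diagonal appear in \cite{NS,Bo}. For cubic fourfolds, simple connectedness is due to Ottem \cite[Appendix]{Hu}. The link between coranks of conics and EPW strata, which we reprove in Lemma \ref{lagr}, is due to Debarre and Kuznetsov \cite[Propositions 4.5 and 4.10]{DK1}; see also \cite{IM,DK2}. The first case of Theorem A has recently been applied to zero-cycles in \cite{LMV}.

Section \ref{general} contains (1) and (2), and Section \ref{GM} proves Theorem A. The three pairs of Theorem B are constructed in Sections \ref{quintics}, \ref{sextics} and \ref{quartics}.

\section{Generalities on conic bundles}\label{general}

We work over $\CC$, and $B$ is $\PP^3$ or $\QQ^3$. Cohomology is integral and taken modulo torsion. Projective bundles parametrise lines. The bilinear form of a quadratic form $q$ is written $q(x,y)$.

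\subsection{Regular conic bundles}
Let $\cE$ be a rank three bundle on $B$, with a quadratic form $q$ taking values in a line bundle $\cL$. It defines $f:X=\{q=0\}\subset\PP(\cE)\to B$ and $\Delta=\{\det q=0\}$. The scheme $F\subset\Gr(2,\cE)$ of lines in the fibres is the zero scheme of a section of $S^2\Lambda^\vee\otimes\cL$, where $\Lambda$ is the tautological subbundle. We call the conic bundle \emph{regular} if $F$ is smooth of pure dimension two.

\begin{lemma}\label{local}
For a regular conic bundle, $q$ vanishes on no fibre and $X$ is smooth. The surface $\Delta$ is smooth except for nodes at the points of corank two. The map $\delta:F\to\Delta$ is the quotient by an involution $\iota$, whose fixed points are the points over the nodes. At a fixed point $p$, the $2\times2$ minors of $q$ generate $\fm_p^2\subset\cO_{F,p}$.
\end{lemma}

\begin{proof}
If $q_b=0$, the plane $\Gr(2,\cE_b)$ is a component of $F$. Its normal bundle is then both trivial and isomorphic to $S^2\Lambda^\vee$, which is absurd. Near a point of corank one or two, we can write respectively
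\begin{equation}\label{normal}
q=x_1x_2-sx_0^2,\qquad q=x_0^2-s_1x_1^2-2s_2x_1x_2-s_3x_2^2 .
\end{equation}
In the first case $F$ consists of two copies of $\{s=0\}$, so $s$ is a local coordinate. In the second, the line $x_0=\lambda_1x_1+\lambda_2x_2$ belongs to $F$ when $(s_1,s_2,s_3)=(\lambda_1^2,\lambda_1\lambda_2,\lambda_2^2)$, so the $s_i$ are local coordinates. All the assertions follow.
\end{proof}

\subsection{Polarity}
Let $\cH$ be a rank six bundle with an everywhere nondegenerate $\cL$-valued quadratic form. We assume that it is \emph{split}, meaning that it has an isotropic subbundle of rank three. A rank three subbundle $\cE\subset\cH$ and its orthogonal $\cE'$ define two conic bundles $X$ and $X'$, which we call \emph{polar}.

\begin{prop}\label{polar}
If one of two polar conic bundles is regular, so is the other. Their discriminant double covers are then isomorphic, and $X$ and $X'$ are birational over $B$.
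\end{prop}

\begin{proof}
No fibre of $\cE$ or $\cE'$ is isotropic: it would equal its orthogonal, contradicting Lemma \ref{local}. Since $\cH$ is split, we can choose globally one of the two families of maximal isotropic subspaces.

Over an arbitrary $B$-scheme, let $\Lambda\subset\cE$ be an isotropic subbundle of rank two. It lies in a unique isotropic subbundle $\Pi\subset\cH$ of the chosen family. The pairing with $\cE$ maps $\Pi$ to the line bundle $(\cE/\Lambda)^\vee\otimes\cL$. This map is surjective, since $\Pi$ differs from $\cE'$ at every point. Its kernel
\[
\Lambda'=\Pi\cap\cE'
\]
is therefore an isotropic subbundle of rank two of $\cE'$. Starting from $\Lambda'$, we find the same $\Pi$ and recover $\Lambda=\Pi\cap\cE$. Hence $F\simeq F'$ as $B$-schemes, which proves the first two claims.

Over $\CC(B)$ the form $\cH=\cE\perp\cE'$ is hyperbolic, so it is isometric to $\cE\perp(-\cE)$. Witt cancellation gives $\cE'\simeq-\cE$, and the generic conics are isomorphic.
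\end{proof}

\begin{lemma}\label{bertini}
Let $\cE$ have rank three, and let $\rho:\cE\to\cH$ be general in a space of morphisms generating $\mathcal{H}om(\cE,\cH)$. Then $\rho$ embeds $\cE$ as a subbundle, and the resulting polar conic bundles are regular.
\end{lemma}

\begin{proof}
The morphism $\rho$ drops rank in codimension four, so nowhere. The isotropic two-dimensional subspaces $\Lambda$ in the fibres of $\cH$ form a smooth eightfold. In it, $F'$ is the zero scheme of a general section of the globally generated rank six bundle $\Lambda^\vee\otimes\cE^\vee\otimes\cL$. Apply Bertini's theorem and Proposition \ref{polar}.
\end{proof}

\subsection{The Hodge structure of a conic bundle}
Let $X\to B$ be regular, and let $h$ be the relative hyperplane class. Following \cite{BFK}, $H^4_{pr}(X)$ is the orthogonal of $f^*H^4(B)+h\cdot f^*H^2(B)$. Equivalently,
\[
H^4_{pr}(X)=\{\alpha\in H^4(X):\ f_*\alpha=0,\ f_*(h\alpha)=0\}.
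\]
Being the orthogonal of algebraic classes, it contains the transcendental part of $H^4(X)$. The universal line $I\subset F\times X$ induces a morphism of Hodge structures $\psi:H^4(X)\to H^2(F)(-1)$, with adjoint $\psi^t$.

\begin{prop}\label{hodge}
The map $\psi$ embeds $H^4_{pr}(X)$ in $H^2(F)^-$, and $\psi(\alpha)\cdot\psi(\beta)=-2\,\alpha\cdot\beta$ for primitive classes $\alpha,\beta$.
\end{prop}

\begin{proof}
Let $\alpha$ be primitive. The cycle $F\times_BX$ is the sum of $I$ and its image by $\iota$, so $\psi(\alpha)+\iota^*\psi(\alpha)=\delta^*f_*\alpha=0$.

Two points $x,y$ of a conic satisfy $q(x,y)=0$ exactly when they coincide or span a line of the conic. In the first normal form \eqref{normal}, take $x=(1,x_1,s/x_1)$ and $y=(1,y_1,s/y_1)$. Then
\[
2q(x,y)=\frac{s\,(x_1-y_1)^2}{x_1y_1}.
\]
The divisor of $q(x,y)$ on $X\times_BX$ is thus twice the diagonal plus the image of $I\times_FI$. In $H^8(X\times X)$ this reads
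\[
(h_1+h_2+c_1(\cL))\cdot[X\times_BX]=2\,[\mathrm{diag}_X]+[I\times_FI],
\]
where $h_1,h_2$ are the two pull-backs of $h$. Let both sides act on $\alpha$. The left side gives $f^*f_*(h\alpha)+(h+f^*c_1(\cL))f^*f_*\alpha=0$, and the right side gives $2\alpha+\psi^t\psi(\alpha)$. Hence $\psi^t\psi=-2$ on $H^4_{pr}(X)$.
\end{proof}

\section{Nodal surfaces and Gushel--Mukai fourfolds}\label{GM}

\subsection{The two conic bundles on a GM fourfold}\label{setup}
Let $V_5=V_4\oplus\CC k$, and let $\omega$ be a skew form on $V_5$ with kernel $\CC k$. The hyperplane $W\subset\wedge^2V_5$ that it defines cuts out a smooth fivefold $G_\omega\subset\Gr(2,V_5)$. A quadratic form $Q$ on $W$ gives $X_{10}=G_\omega\cap\{Q=0\}$.

We have $W=W_5\oplus V_4$, where $W_5=W\cap\wedge^2V_4$ and $V_4$ is identified with $k\wedge V_4$. Let $\PP^3=\PP(V_4)$, and let $\QQ^3\subset\PP(W_5)$ parametrise the Lagrangian planes $U\subset V_4$. The two conic bundles are obtained by restricting $Q$ to $\cE=\cP\cap W$, where $\cP$ is as follows \cite{bfmt}.
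\begin{description}
\item[GM-20] $B=\PP^3$ and $\cP_v=v\wedge V_5$, which is never contained in $W$. Set $\epsilon=0$.
\item[GM-21] $B=\QQ^3$ and $\cP_U=\wedge^2(U\oplus\CC k)$, which is always contained in $W$. Set $\epsilon=1$.
\end{description}

The two cases are symmetric. Let $B^*$ be the other base, and write $W=W'\oplus W''$ with $B\subset\PP(W')$ and $B^*\subset\PP(W'')$. Then $\cE=\cO_B(-1)\oplus\cV$, where $\cV\subset W''\otimes\cO_B$ has fibre $v\wedge v^\perp\subset W_5$, respectively $U$. In both cases $\PP(\cV)$ is the incidence variety $\FF=\{(v,U):v\in U\}\subset B\times B^*$, a $\PP^1$-bundle over either factor. Decompose
\[
Q(x+y)=c(x)+2a(x,y)+\phi(y),\qquad x\in W',\ y\in W''.
\]
The map $\PP(\cE)\to G_\omega$ is the blow-up of $B^*$. So when $X_{10}$ and the surface $\Sigma=B^*\cap\{\phi=0\}$ are smooth, $X$ is the blow-up of $X_{10}$ along $\Sigma$. This surface is a quartic del Pezzo surface, respectively the $\sigma$-quadric.

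For general $Q$ the conic bundle is regular by Bertini's theorem, since $S^2W^\vee$ generates $S^2\Lambda^\vee$.

\subsection{The topology of the surface of lines}
We use the following Lefschetz theorem \cite[Part II, \S1.2]{GM}. \emph{Let $Z$ be a smooth connected quasi-projective threefold and $g:Z\to\PP^n$ a morphism with finite fibres. Then the preimage of a general hyperplane is connected, and its inclusion in $Z$ induces an isomorphism of fundamental groups.}

\begin{prop}\label{pi1}
For general $Q$, the surface $F$ is connected and simply connected.
\end{prop}

\begin{proof}
We choose $\phi$, $a$ and $c$ general, in this order. The threefold $T=\{(b,y)\in\FF:\phi(y)=0\}$ is a $\PP^1$-bundle over the rational surface $\Sigma$, so it is simply connected. So is its general hyperplane section $S=\{a(b,y)=0\}$.

The form $\phi$ vanishes on $\cV_b$ for only finitely many $b$. It therefore suffices to treat the complement $F^*\subset F$ of the finitely many points with $\Lambda=\cV_b$. A point of $F^*$ can be written $\Lambda=\langle y,\,b+u\rangle$, with $(b,y)\in T$ and $u\in\cV_b/y$; here $b$ and $y$ also denote representative vectors. The triples $(b,y,u)$ form the total space of a line bundle over $T$, in which $F^*$ has equations
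\begin{align}
\phi(y,u)+a(b,y)&=0,\label{eq1}\\
\phi(u)+2a(b,u)+c(b)&=0.\label{eq2}
\end{align}
Equation \eqref{eq1} is a general member of a base point free linear system. It defines a smooth threefold $Z$, independent of $c$.

\emph{The threefold $Z$ is simply connected.} Let $R\subset T$ be the locus where $\phi(y,\cdot)$ vanishes on $\cV_b$. It is a proper closed subset, independent of $a$. The projection $Z\to T$ is an isomorphism over $T\setminus R$. The rest of $Z$ lies over $R\cap S$, so it has dimension at most two. Thus $T\setminus R$ is a dense open subset of $Z$, and both maps
\[
\pi_1(S\setminus R)\longrightarrow\pi_1(T\setminus R)\longrightarrow\pi_1(Z)
\]
are surjective, the first by the Lefschetz theorem. But $u=0$ embeds the whole of $S$ in $Z$, so the composition factors through $\pi_1(S)=1$.

\emph{The surface $F^*$ is a hyperplane section of $Z$.} By \eqref{eq1}, the quantity $\theta=\phi(u)+2a(b,u)$ depends only on $u$ modulo $y$. It defines a morphism
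\[
g:Z\to\PP(\CC\oplus S^2W'),\qquad (b,y,u)\mapsto[\theta:b^2],
\]
and \eqref{eq2} is the preimage of a general hyperplane. The points of a fibre of $g$ are lines on one conic $\phi(w)+2t\,a(b,w)-\theta t^2=0$, where $w\in\cV_b$. This equation is nonzero, because the five conditions $\phi|_{\cV_b}=0$, $a(b,\cdot)|_{\cV_b}=0$ hold nowhere on $B$. So $g$ has finite fibres, and the Lefschetz theorem concludes the proof.
\end{proof}

\begin{prop}\label{numbers}
The surface $F$ is minimal of general type, with the invariants of Table \ref{invariants}.
\end{prop}

\begin{table}[h!bt]
\caption{The number $\nu$ of nodes of $\Delta$, and the invariants of $F$.}
\label{invariants}
\begin{tabular}{lcccccccc}\toprule
 & $\nu$ & $K_F^2$ & $e(F)$ & $\chi(\cO_F)$ & $q(F)$ & $p_g(F)$ & $\chi(-K_F)$ & $\chi(T_F)$\\ \midrule
GM-20 & $40$ & $48$ & $96$ & $12$ & $0$ & $11$ & $60$ & $-24$\\
GM-21 & $20$ & $16$ & $68$ & $7$ & $0$ & $6$ & $23$ & $-38$\\
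\bottomrule
\end{tabular}
\end{table}

\begin{proof}
Let $\xi$ be the hyperplane class of $B$. The total Chern class of $\cE^\vee$ is $(1+\xi)(1+2\xi+2\xi^2)$, respectively $(1+\xi)(1+\xi+\frac12\xi^2)$. Hence $\Delta$ has class $6\xi$, respectively $4\xi$. The class of the corank two locus is $4(c_1c_2-c_3)(\cE^\vee)$ by \cite{HT}, which gives $\nu$.

Since $\delta$ is \'etale in codimension one, $K_F$ is the pull-back of $K_\Delta=2\xi$, respectively $\xi$. It is ample, and $K_F^2=2K_\Delta^2$. A smooth surface in the class of $\Delta$ has Euler number $e_0=108$, respectively $64$, and $e(F)=2(e_0-\nu)-\nu$. The other entries follow from Proposition \ref{pi1}, Noether's formula and Riemann--Roch.
\end{proof}

\subsection{Lifting to the EPW varieties}\label{EPW}
Let $V_6=V_5\oplus\CC v_0$, and identify $\wedge^3V_5$ with $\wedge^2V_5^\vee$. The Lagrangian subspace of $X_{10}$ is
\[
A=\{v_0\wedge w+\lambda:\ w\in W,\ \lambda\in\wedge^2V_5^\vee,\ \lambda|_W=Q(w,\cdot)\}\subset\wedge^3V_6 .
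\]
For any choice of $v_0\notin V_5$, every Lagrangian with $A\cap\wedge^3V_5=\CC\omega$ has this form.

Let $G$ be $\PP(V_6)$ for GM-20, and $\Gr(3,V_6)$ for GM-21. It carries the Lagrangian bundle $\cT$ with fibres $v\wedge\wedge^2V_6$, respectively $\wedge^2U_3\wedge V_6$. Let $\cC$ be the cokernel of $A\otimes\cO_G\to\cT^\vee$. The locus $D^j$ where $\dim(A\cap\cT_x)\ge j$ is the zero set of the Fitting ideal $\mathrm{Fitt}_{j-1}(\cC)$. We need the following foundational results.
\begin{enumerate}
\item[(a)] The fourfold $X_{10}$ is smooth if and only if $A$ contains no decomposable vector. For any such Lagrangian, the hyperplanes $V_5'$ with $A\cap\wedge^3V_5'\neq0$ form an integral sextic in $\PP(V_6^\vee)$. Away from a surface, this intersection is a line and $(A,V_5')$ defines a smooth GM fourfold. These fourfolds are called \emph{period partners}. Also, $\dim(A\cap(v\wedge\wedge^2V_6))\le3$ for all $v\neq0$. See \cite[Theorems 3.10, 3.16 and B.2]{DK1}.
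\item[(b)] For general $A$, there is a hyperK\"ahler manifold $M$ with an involution $\iota_M$, whose quotient map is $\pi:M\to D^{1+\epsilon}$ and whose fixed locus is $\pi^{-1}(D^{2+\epsilon})$. For $\epsilon=0$, $D^1$ is a sextic and $M$ is the double EPW sextic \cite{OG}. For $\epsilon=1$, $M$ is the double EPW cube, a sixfold in which the fixed locus has dimension three \cite{IKKR}; see also \cite{DK3}.
\end{enumerate}
By (a), a general $Q$ gives a general $A$ up to the action of $\mathrm{GL}(V_6)$. The involution in (b) is non-symplectic: in the first case the quotient has $H^2(\cO)=0$, and in the second the fixed locus has odd codimension.

We embed $B$ in $G$ by $v\mapsto v$, respectively $U\mapsto U\oplus\CC k$. For $v\in V_5$ or $U_3\subset V_5$, the fibre of $\cT$ is
\[
T_P=(v_0\wedge P)\oplus P^\perp,\qquad\text{with } P=v\wedge V_5\ \text{ or }\ P=\wedge^2U_3 .
\]

\begin{lemma}\label{lagr}
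Let $P$ be a subbundle of the trivial bundle $\wedge^2V_5$ over some base, contained in $W$ either nowhere $(\epsilon=0)$ or everywhere $(\epsilon=1)$. Put $E=P\cap W$. Then locally
\[
\mathrm{coker}(A\to T_P^\vee)\simeq\mathrm{coker}(Q:E\to E^\vee)\oplus\cO^{\oplus\epsilon}.
\]
In particular, $\dim(A\cap T_P)=\mathrm{corank}(Q|_E)+\epsilon$ at every point.
\end{lemma}

\begin{proof}
Extend $Q$ to $\wedge^2V_5$, so that $A$ consists of the vectors $v_0\wedge w+Q(w,\cdot)+t\omega$. Up to signs, the map $A\to T_P^\vee$ is
\[
W\oplus\CC\longrightarrow(\wedge^2V_5/P)\oplus P^\vee,\qquad (w,t)\longmapsto\big(w,\ (Q(w,\cdot)+t\omega)|_P\big).
\]
A local complement of $E$ in $W$ maps isomorphically onto a summand of corank $\epsilon$ of $\wedge^2V_5/P$. Cancelling it leaves $\cO^{\oplus\epsilon}$ and the cokernel of $E\oplus\CC\to P^\vee$. Finally, $P^\vee/\langle\omega\rangle=E^\vee$.
\end{proof}

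\begin{prop}\label{lift}
For general $Q$, there is an equivariant closed embedding $j:F\to M$ with $\pi j=\delta$, whose image is the preimage of $B$.
\end{prop}

\begin{proof}
By Lemma \ref{lagr}, $B\cap D^{1+\epsilon}=\Delta$ and $B\cap D^{2+\epsilon}=\mathrm{Sing}\,\Delta$ as sets. So $\pi$ is \'etale over the smooth locus of $\Delta$. The complement in $F$ of the fixed points of $\iota$ is simply connected by Proposition \ref{pi1}, so $\delta$ lifts to $M$ on this open set. The lift extends to $j:F\to M$, because $F$ is normal and $\pi$ is finite. By connectedness, $j\iota$ equals either $j$ or $\iota_Mj$.

Let $p$ be one of the $\nu>0$ fixed points, and consider the local sections of $\mathrm{Fitt}_{1+\epsilon}(\cC)$. On $M$ they are invariant and vanish on the fixed locus, so they lie in $\fm_{j(p)}^2$. On $B$ they generate the ideal of $2\times2$ minors of $q$, by Lemma \ref{lagr}. Hence on $F$ they generate $\fm_p^2$, by Lemma \ref{local}. It follows that $\fm_p^2\subset(j^*\fm_{j(p)})^2$, which forces $dj_p$ to be injective.

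Since $d\iota_p=-1$, this excludes $j\iota=j$. Therefore $j$ is equivariant and bijective onto $\pi^{-1}(\Delta)$. It is immersive at the fixed points, and also elsewhere, where $\delta$ is \'etale.
\end{proof}

\begin{proof}[Proof of Main Theorem A]
After Propositions \ref{pi1}, \ref{numbers} and \ref{lift}, only the description of the sections remains.

For GM-20, the sextic $D^1\cap\PP(V_4)$ has the same support as the reduced sextic $\Delta$, so they are equal. Its preimage in $M$ is a generically reduced complete intersection. It is therefore reduced, and equal to $F$.

For GM-21, the special Grassmannian is $\Gr(2,V_4)=\{U\oplus\CC k\}\subset\Gr(3,V_6)$. If $U\notin\QQ^3$, then $P\not\subset W$ and $P\cap W=k\wedge U$. By Lemma \ref{lagr}, such a point is in $D^2$ exactly when $\phi|_U=0$. So $D^2\cap\Gr(2,V_4)$ is the union of $\Delta$ and of the two conics that parametrise the lines on $\Sigma$. Thus $F$ is the only two-dimensional component of its preimage.
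\end{proof}

\section{16-nodal quintics and cubics containing a plane}\label{quintics}

\subsection{The conic bundle on R-62}
A fourfold $X'$ of type R-62 is the zero locus in $\PP(V_4)\times\Gr(2,V_7)$ of a general section of $(\cQ\boxtimes\cU^\vee)\oplus\cO(0,1)^{\oplus2}\oplus\cO(1,1)$. The first summand gives a surjection $V_7\to V_4$, so we write $V_7=K_3\oplus V_4$. Its zero locus is $\Gr(2,\cK)$, where $\cK=(K_3\otimes\cO)\oplus\cO(-1)$. The other summands give a general linear map $\Omega:\CC^2\oplus V_4\to\wedge^2V_7^\vee$, hence a morphism
\[
\cE=\cO^{\oplus2}\oplus\cO(-1)\longrightarrow\cH=\wedge^2\cK^\vee .
\]
Equip $\cH$ with the Pfaffian. It is split, since $\wedge^2K_3^\vee$ is isotropic. The Pfaffian identifies $\wedge^2\cK$ with a twist of $\cH$, and $X'$ with the conic bundle of $\cE^\perp$. Lemma \ref{bertini} applies.

\subsection{Its polar}
\begin{prop}\label{R62}
The polar of $X'$ is the blow-up, along a line, of a general cubic fourfold containing a plane.
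\end{prop}

\begin{proof}
Let $e_1,e_2,e_3$ be a basis of $K_3$. For $x=(u,v)\in\CC^2\oplus V_4$, the Pfaffian of $\Omega(x)$ on $(e_1,e_2,e_3,v)$ is the cubic form
\[
C=L_1Q_1+L_2Q_2+L_3Q_3,\qquad L_i=\Omega(x)(e_{i+1},e_{i+2}),\quad Q_i=\Omega(x)(e_i,v),
\]
with indices modulo $3$. The form induced on $\cE_{[v]}$ is $C(u,tv)/t$. So the polar of $X'$ is the blow-up of $\{C=0\}$ along the line $\ell=\{v=0\}$, projected from $\ell$.

The $L_i$ are general linear forms, defining a plane $\Pi$ disjoint from $\ell$. The $Q_i$ are general quadrics through $\ell$. The ideals $I_\ell I_\Pi$ and $I_\ell\cap I_\Pi$ agree in degree three, so $C$ is a general cubic containing $\ell$ and $\Pi$. It is smooth, because the Fermat cubic contains two disjoint planes.

Finally, containing $\ell$ imposes four conditions on cubics through $\Pi$, and $\ell$ moves in an eight-dimensional family. The lines on a smooth cubic fourfold form a fourfold, so the general cubic containing $\Pi$ is obtained.
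\end{proof}

\section{40-nodal sextics and quadrics of rank six}\label{sextics}

\subsection{The conic bundle on K3-31}
A fourfold $X'$ of type K3-31 is the zero locus in $\PP(V_4)\times\PP(V_7)$ of a general section of $\wedge^2\cQ(0,1)\oplus\cO(1,1)\oplus\cO(0,2)$. The bundle $\cP_v=v\wedge V_5$ of \S\ref{setup} satisfies
\[
\cP^\vee=\wedge^2\cQ\oplus\cO(1),\qquad H^0(\cP^\vee)=\wedge^2V_5^\vee .
\]
So the section consists of a general inclusion $V_7\subset\wedge^2V_5^\vee$ and a general quadratic form $Q'$ on $V_7$. The conic bundle is defined by $Q'$ on
\[
\cE'_v=V_7\cap\cP_v^\perp=\{m\in V_7:\ m(v,\cdot)=0\}.
\]

\subsection{Its polar}
Let $(H,q_H)$ be a nondegenerate quadratic space of dimension six.

\begin{prop}\label{K331}
The fourfold $X'$ is polar to the conic bundle of type GM-20 defined by $Q=\rho^*q_H$, for a general linear map $\rho:W\to H$. Both are regular. The resulting $X_{10}$ is a general period partner of a smooth GM fourfold containing a $\sigma$-plane.
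\end{prop}

\begin{proof}
The rank six form $\Pf(m|_{V_4})$ on $V_7$ vanishes on every $\cE'_v$. So we may replace $Q'$ by $Q'+t\,\Pf$ without changing $X'$. The polynomial $\det(Q'+t\,\Pf)$ has six simple roots; choose one. Then $Q'$ has a one-dimensional kernel $\CC\omega$, and $\Pf(\omega|_{V_4})\ne0$ because the root is simple. Thus $\omega$ is as in \S\ref{setup}.

Identify $(V_7/\CC\omega,Q')$ with $(H,q_H)$. The natural pairing gives a surjection $\rho:W\to H^\vee\simeq H$. Since $(\cP\cap W)^\perp=\cP^\perp\oplus\CC\omega$, the orthogonal of $\rho(\cE)$ in $H$ is
\[
\big(V_7\cap(\cP^\perp\oplus\CC\omega)\big)/\CC\omega\simeq\cE' .
\]
Conversely, $(\omega,\rho)$ determines $V_7=(\ker\rho)^\perp$ and the pencil $Q'+t\,\Pf$. So the irreducible family of pairs $(\omega,\rho)$ dominates the family K3-31, and we may take $\rho$ general. Lemma \ref{bertini} gives regularity. The plane $\PP(\ker\rho)$ misses $G_\omega$, so $X_{10}$ and $\Sigma$ are smooth by Kleiman's transversality theorem for $\mathrm{GL}(H)$.

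It remains to identify the smooth GM fourfolds cut out by a form $Q$ of rank six. By the definition of $A$,
\[
A\cap(v_0\wedge\wedge^2V_6)=v_0\wedge\ker Q .
\]
They are therefore those for which $\dim(A\cap(v\wedge\wedge^2V_6))=3$ for some $v\notin V_5$.

For $v\in V_5$, Lemma \ref{lagr} with $P=v\wedge V_5$ shows that this dimension is three exactly when $Q$ vanishes on a three-dimensional subspace of $P\cap W$. This means that $X_{10}$ contains a $\sigma$-plane, that is, a plane in $\PP(v\wedge V_5)$; compare \cite[Theorem 4.3]{DK2}.

Now fix $A$ and $v$ with intersection of dimension three. By \S\ref{EPW}(a), the hyperplanes through $v$ cut a threefold on the sextic in $\PP(V_6^\vee)$. Hence some period partner has $v\in V_5'$, and contains a $\sigma$-plane. The general period partner has $v\notin V_5'$, and is cut out by a form of rank six. This proves the last claim.
\end{proof}

The six roots account for the six fourfolds of type GM-20 that \cite{BFK} attaches to $X'$.

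\section{20-nodal quartics and $\tau$-quadrics}\label{quartics}

\subsection{The conic bundle on K3-35}
A fourfold $X'$ of type K3-35 is the zero locus in $\Gr(2,V_4)\times\Gr(2,4)$ of a general section of $\cO(1,0)\oplus\cO(1,1)\oplus\cU^\vee(0,1)$, where $\cU$ comes from the first factor. The first summand cuts out $\QQ^3$. Write the second factor as the quadric $\{q_H=0\}\subset\PP(H)$. The other two summands give a general linear map
\[
\rho:W=W_5\oplus V_4\longrightarrow H^\vee\simeq H .
\]
Then $X'$ is the conic bundle of $\rho(\cE)^\perp$, where $\cE=\cO(-1)\oplus\cU$ is the bundle of GM-21. So $X'$ is polar to the conic bundle $X''$ of type GM-21 with $Q=\rho^*q_H$. Both are regular by Lemma \ref{bertini}.

\subsection{A second polarity}
A $\tau$-quadric is a quadric surface obtained as a linear section of some $\Gr(2,V_4)\subset\Gr(2,V_5)$ \cite{DIM}.

\begin{prop}\label{K335}
The conic bundle $X''$ is also polar to the conic bundle $X$ of type GM-21 of a general GM fourfold containing a $\tau$-quadric.
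\end{prop}

\begin{proof}
The subspace $\rho(V_4)\subset H$ is nondegenerate. So we can write $H=V_4\oplus\CC^2$, with $q_H(w,x,y)=\phi(w)+2xy$ and
\[
\rho(\eta,u)=(u+\alpha(\eta),\ l(\eta),\ m(\eta)),\qquad \eta\in W_5,\ u\in V_4,
\]
where $\phi,\alpha,l,m$ are general. Put the same form $\phi(w)+2xy$ on the split bundle
\[
\cH=(V_4\otimes\cO)\oplus\cO(-1)\oplus\cO(1).
\]
Embed $\cE$ in $\cH$ by $(\eta,u)\mapsto(u+\alpha(\eta),\ \eta,\ l(\eta)m)$, viewing $m$ as a section of $\cO(1)$. The induced form is again $\rho^*q_H$.

We compute the orthogonal of $\cE$. Define $\gamma\in\mathrm{GL}(V_4)$ by $\phi(\gamma u,\cdot)=\omega(u,\cdot)$. Since $\cU$ is Lagrangian, its $\phi$-orthogonal is $\gamma\,\cU$. So $\cE^\perp$ consists of the triples $(\gamma u,\eta,y)$ with $u\in\cU$, $\eta\in\cO(-1)$ and
\[
y=-\omega(u,\alpha(\cdot))-m(\eta)\,l .
\]
Hence $\cE^\perp\simeq\cO(-1)\oplus\cU$, with the form obtained by restricting
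\[
Q(\eta,u)=\phi(\gamma u)-2\,\omega(u,\alpha(\eta))-2\,l(\eta)m(\eta).
\]
This is a conic bundle of type GM-21.

The matrix of $\phi\circ\gamma$ is $\omega^t\phi^{-1}\omega$, which is general. Modulo the Pl\"ucker quadric of $\Gr(2,V_4)$, the form $Q$ is thus a general quadric through the $\tau$-quadric $\Theta=\QQ^3\cap\{l=0\}$. These quadrics cut out $\Theta$ in $G_\omega$ as a scheme. They generate its conormal bundle, of rank $3>\dim\Theta$, so $X_{10}$ is smooth along $\Theta$. It is smooth elsewhere by Bertini's theorem, and $\Sigma$ is smooth since $\phi$ is nondegenerate. As the general $\tau$-quadric in $G_\omega$ is such a $\Theta$ for some $V_4\not\ni k$, the general GM fourfold containing a $\tau$-quadric is obtained.
\end{proof}

\begin{proof}[Proof of Main Theorem B]
By Propositions \ref{R62}, \ref{K331} and \ref{K335}, the regular conic bundle $X'$ is linked by one or two polarities to a conic bundle $X$ of the required kind. By Proposition \ref{polar}, $X$ is regular, has the same discriminant double cover as $X'$, and is birational to it over $B$. Proposition \ref{hodge}, applied to $X$ and to $X'$, gives the statement on Hodge structures.
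\end{proof}

\section{A consequence and an open problem}

The following statement answers one of the final problems of \cite{BFK}.

\begin{corollary}
The surfaces of lines of general conic bundles of types GM-21 and K3-35 are diffeomorphic and simply connected. The same holds for GM-20 and K3-31.
\end{corollary}

\begin{proof}
For either type of \S\ref{setup}, the forms $Q$ giving regular conic bundles make up a Zariski open subset of $S^2W^\vee$. Over it, the surfaces $F$ form a smooth projective family with connected base. This family contains the surface of $X'$ by Theorem B, and its general member is simply connected by Proposition \ref{pi1}.
\end{proof}

Theorem B only requires $\psi$ to be an embedding, and Proposition \ref{hodge} does not describe its image. For cubic fourfolds, precise integral results are given in \cite{Sh,Hu}.

\begin{prob}
Determine the sublattice $\psi(H^4_{pr}(X))\subset H^2(F)^-$ for the types GM-20 and GM-21.
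\end{prob}

\end{document}
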